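\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\atom}{\operatorname{atom}}
\newcommand{\coatom}{\operatorname{coatom}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
\newcommand{\Atom}{\operatorname{Atom}}
\newcommand{\Coatom}{\operatorname{Coatom}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Down}{\operatorname{Down}}
\newcommand{\Leaf}{\operatorname{Leaf}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\KK}{\mathbb{K}}

\title{Tamari interval codes}
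\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05E05, 06A07}

\begin{document}
\maketitle

\begin{abstract}
Chapoton attached four statistics to an interval of a Tamari lattice: the numbers of its atoms, of its coatoms, of the upper covers of its maximum and of the lower covers of its minimum. He proved that three of them have a symmetric joint distribution, and he conjectured that atoms and coatoms can be exchanged while the other two statistics are kept. We prove this conjecture in a stronger form. Firstly, we read the four statistics off a code, as set-valued statistics. Secondly, by blocking the unused slots of the code, we obtain a quadratic equation for their generating function. Thirdly, we show that the solution is governed by a series which is symmetric and $e$-positive in five variables. It follows that Chapoton's polynomials are $e$-positive in two pairs of variables simultaneously, and that their trivariate specializations are $e$-positive.

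\bigskip
\noindent{\sl Keywords}: Tamari intervals; Set-valued statistics; Equidistribution; $e$-Positivity
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notation and preliminaries}

The enumeration of Tamari intervals goes back to Chapoton~\cite{Chapoton06}, who found that the $n$th Tamari lattice has
\begin{equation}\label{count}
\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}
\end{equation}
intervals. Bernardi-Bonichon~\cite{BB09} explained this formula by a bijection with planar triangulations, and Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP11} extended it to the $m$-Tamari lattices. This paper concerns a refinement of~\eqref{count} by four statistics.

Let $[n]=\{1,2,\ldots,n\}$. A {\it bracket vector} of length $n$ is a sequence of integers $p=(p_1,\ldots,p_n)$ such that
$$i\leqslant p_i\leqslant n,\qquad\text{and}\qquad i<j\leqslant p_i\ \Longrightarrow\ p_j\leqslant p_i.$$
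As in Huang-Tamari~\cite{HT72}, the {\it Tamari lattice} $\Tam_n$ is the set of these vectors, ordered componentwise. We write $p\lessdot r$ when $r$ covers $p$.

\begin{definition}[{\cite{Chapoton18}}]
For an interval $I=[p,q]$ of $\Tam_n$, let
\begin{align*}
\atom(I)&=\#\{r\mid p\lessdot r\leqslant q\}, & \up(I)&=\#\{r\mid q\lessdot r\},\\
\coatom(I)&=\#\{r\mid p\leqslant r\lessdot q\}, & \down(I)&=\#\{r\mid r\lessdot p\}.
\end{align*}
\end{definition}

Thus the four statistics count the four kinds of edges at $I$ in the Hasse diagram of the intervals, ordered componentwise. Their enumerator is
$$D_n(x,\bx,y,\by)=\sum_{I}x^{\atom(I)}\,\bx^{\coatom(I)}\,y^{\up(I)}\,\by^{\down(I)},$$
where $I$ ranges over the intervals of $\Tam_n$. For instance, $D_1=1$, $D_2=x\bx+y+\by$ and
$$D_3=y^2+3y\by+\by^2+x\bx(3y+3\by+y\by)+x^2\bx^2.$$
Since $\Tam_n$ is self-dual, we have
\begin{equation}\label{dual}
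D_n(x,\bx,y,\by)=D_n(\bx,x,\by,y).
\end{equation}
In~\cite{Chapoton18}, Chapoton proved that $D_n(x,1,y,\by)$ is symmetric in $x,y$ and $\by$. He also proposed that the two exchanges in~\eqref{dual} can be made separately.

\begin{conjecture}[{\cite{Chapoton18}}]\label{conj}
For $n\geqslant 1$, we have
$$D_n(x,\bx,y,\by)=D_n(\bx,x,y,\by)=D_n(x,\bx,\by,y).$$
\end{conjecture}

The pair $(\up,\down)$ is now well understood. Fusy-Humbert~\cite{FH24} and Fang-Fusy-Nadeau~\cite{FFN} studied it bijectively, in terms of canopies. Bostan-Chyzak-Pilaud~\cite{BCP} showed that the number of intervals with $\up(I)+\down(I)=k$ equals
\begin{equation}\label{BCP}
\frac{2}{n(n+1)}\binom{n+1}{k+2}\binom{3n}{k}.
\end{equation}
These results do not follow atoms and coatoms at the same time. To our knowledge, Conjecture~\ref{conj} has remained open.

A symmetric polynomial is {\it $e$-positive} if it is a polynomial with nonnegative coefficients in the elementary symmetric functions of its variables. A model case is the enumerator of Stirling permutations by ascents, plateaux and descents. Its symmetry is due to Dumont~\cite{Dumont80}, and Chen-Fu~\cite{CF22} proved its $e$-positivity by a change of grammars.

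\subsection{Motivation and the organization of the paper}

Ma-Qi-Yeh-Yeh~\cite{MQYY} encoded a Stirling permutation by the slots into which its letters are inserted. Many statistics then become sets of used or unused slots. Switching the slots gives equidistribution results, and passing to the elementary symmetric functions of the slot variables gives $e$-positive expansions. The resemblance between the symmetries of Dumont and Chapoton suggests the following problem.

\begin{problem}\label{problem}
Express the four statistics through the slots of a code. Use this to prove Conjecture~\ref{conj}, and decide whether the symmetries of $D_n$ come from $e$-positive expansions.
\end{problem}

We solve Problem~\ref{problem}, whose question of $e$-positivity is suggested by~\cite{MQYY}. Our codes resemble theirs, but the slots of a Tamari interval cannot be switched in an obvious way, so the symmetry has to be extracted from a functional equation.

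In Section~\ref{sec2}, we translate the four statistics into set-valued statistics on codes. In Section~\ref{sec3}, we remove the dependence of $\atom$ on the history of the code by blocking unused slots, and we derive the functional equation. In Section~\ref{sec4}, we rewrite its solution in the elementary symmetric functions of the five quantities $x,\bx,y,\by,1$. The outcome is Theorem~\ref{main}, our main result. In Section~\ref{sec5}, we deduce Conjecture~\ref{conj} and two $e$-positive expansions, one of which strengthens Chapoton's trivariate symmetry.

\section{Problem~\ref{problem} and the Tamari interval code (TI-code for short)}\label{sec2}

\begin{definition}
The {\it TI-code} of an interval $[p,q]$ of $\Tam_n$ is the sequence
$$C=(p_1,q_1)(p_2,q_2)\cdots(p_n,q_n).$$
A {\it slot} of $C$ is an integer $g\in[n-1]$ such that $p_i\leqslant g$ for all $i\leqslant g$.
\end{definition}

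A code is built from right to left. When a new pair is put in front, its first entry is its own position, or $n$, or a slot of the code built so far. We begin with the well-known description of the cover relations, and include a proof for completeness.

\begin{lemma}\label{covers}
Let $p,q\in\Tam_n$.
\begin{itemize}
\item[$(i)$] For $g\in[n-1]$ with $p_g=g$, let $i$ be the least index with $p_i=g$, and let $p^{g}$ be obtained from $p$ by replacing $p_i$ with $p_{g+1}$. The vectors $p^g$ are the upper covers of $p$.
\item[$(ii)$] For $i\in[n]$ with $q_i>i$, let $c$ be the least index $j>i$ with $q_j=q_i$, and let $q^{(i)}$ be obtained from $q$ by replacing $q_i$ with $c-1$. The vectors $q^{(i)}$ are the lower covers of $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $p_g=g$ whenever $g$ is an entry of a bracket vector $p$. In particular, the index $c$ in $(ii)$ exists.

$(i)$ If $k<i\leqslant p_k$, then $p_k\geqslant g+1$ by the minimality of $i$, so $p_k\geqslant p_{g+1}$. Moreover, $p_j\leqslant p_{g+1}$ for $i<j\leqslant p_{g+1}$. Hence $p^g\in\Tam_n$.

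Now let $p<r$, let $i$ be the least index with $p_i<r_i$, and put $g=p_i$. An index $k<i$ with $p_k=g$ would give $r_i\leqslant r_k=g$, so there is none. Since $i<g+1\leqslant r_i$, we get $p_{g+1}\leqslant r_{g+1}\leqslant r_i$, that is, $p^g\leqslant r$. The vectors $p^g$ alter different coordinates of $p$, so they are pairwise incomparable. This proves $(i)$.

$(ii)$ If $i<j<c\leqslant q_j$, then $q_c\leqslant q_j\leqslant q_i$, contrary to the minimality of $c$. Hence $q^{(i)}\in\Tam_n$.

Now let $r<q$, and let $i$ be the greatest index with $r_i<q_i$. Then $r_c=q_c=q_i>r_i$, which forces $r_i<c$. Thus $r\leqslant q^{(i)}$, and we conclude as in $(i)$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
\textbf{Statistics on intervals} & \textbf{Set-valued statistics on TI-codes}\\ \hline
$\up$ & $\Up=\{g\in[n-1]\mid q_g=g\}$\\
$\down$ & $\Down=\{i\in[n]\mid p_i>i\}$\\
$\atom$ & $\Atom=\{p_i\mid p_i<q_i\}$\\
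$\coatom$ & $\Coatom=\{i\in[n]\mid q_i>i,\ q_j\neq q_i\ \text{for all}\ i<j\leqslant p_i\}$
\end{tabular}
\medskip
\caption{The four statistics in terms of TI-codes}\label{table}
\end{table}

\begin{theorem}\label{thmtable}
Each statistic in Table~\ref{table} is the cardinality of the set next to it.
\end{theorem}

\begin{proof}
The first two lines restate Lemma~\ref{covers}. In the notation of part $(i)$, we have $p^g\leqslant q$ if and only if $q_i>g$. Any other index $k$ with $p_k=g$ satisfies $i<k\leqslant g\leqslant q_i$, and so $q_k\leqslant q_i$. Hence $p^g\leqslant q$ if and only if $g\in\Atom$. In the notation of part $(ii)$, we have $p\leqslant q^{(i)}$ if and only if $p_i<c$, which gives the last line.
\end{proof}

\begin{example}
For $C=(3,4)(2,4)(3,3)(4,4)$, we have
$$\Up=\{3\},\quad \Down=\{1\},\quad \Atom=\{2,3\},\quad \Coatom=\{2\},$$
so this interval contributes $x^2\bx y\by$ to $D_4$. The interval coded by $(2,4)(2,3)(3,3)(4,4)$ contributes $x\bx^2y\by$.
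\end{example}

\section{The enumerators of marked TI-codes}\label{sec3}

Put
$$f=\sum_{n\geqslant1}D_n(x,\bx,y,\by)\,t^n,\qquad \KK=\mathbb{Q}(x,\bx,y,\by).$$
We use the classical recursive decomposition of Tamari intervals, see~\cite{BFP11,Chapoton06,Chapoton18}. The obstacle is that a slot contributes to $\Atom$ only once, however often it is used. We therefore decide in advance, by inclusion-exclusion, which slots will never be used.

Let $\Leaf=\{g\in[n-1]\mid p_g=g\}$. Both $\Atom$ and $\Up$ are contained in $\Leaf$. If $g\in\Leaf\setminus\Up$, then $p_g=g<q_g$, so $g\in\Atom$. Hence
\begin{equation}\label{leaf}
\Leaf\setminus\Atom=\Up\setminus\Atom.
\end{equation}

\begin{definition}
A {\it marked TI-code} is a pair $(C,B)$, where $C$ is a TI-code and $B\subseteq\Up\setminus\Atom$. The elements of $B$ are {\it blocked}, and the slots of $C$ outside $B$ are {\it open}. If $C$ has length $n$ and there are $k$ open slots, then the {\it weight} of $(C,B)$ is
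$$t^n\,u^{k}\,(1-x)^{\#B}\,x^{\#\Leaf-\#B}\;\bx^{\#\Coatom}\,y^{\#\Up}\,\by^{\#\Down}.$$
\end{definition}

Let $F=F(u)$ be the total weight of the marked codes of positive length. By~\eqref{leaf} and the binomial theorem,
$$\sum_{B}(1-x)^{\#B}x^{\#\Leaf-\#B}=x^{\#\Atom}.$$
So Theorem~\ref{thmtable} gives $F(1)=f$. We call a code {\it irreducible} if $q_1=n$, and we let $A=A(u)$ be the total weight of the irreducible marked codes.

\begin{lemma}\label{system}
We have
\begin{align}
F&=A+y(1-x+xu)AF,\label{eqF}\\
A&=t+tx\bx uF+t\by\left(\bx\,\frac{uF-f}{u-1}+(1-\bx)\,\frac{(1+yf)uA-f}{u-1}\right).\label{eqA}
\end{align}
\end{lemma}

\begin{proof}
Call $g\in[n-1]$ a {\it junction} if $q_i\leqslant g$ for all $i\leqslant g$. Cutting a code at its junctions splits it into an arbitrary nonempty sequence of irreducible codes, up to a shift of the entries. Every junction is a slot, and it lies in $\Leaf$ and in $\Up\setminus\Atom$. Apart from the junctions, the slots and the sets $\Leaf$, $\Up$, $\Down$, $\Atom$, $\Coatom$ are those of the factors. A junction therefore has weight $y(1-x)$ if it is blocked and $yxu$ if it is open. This proves~\eqref{eqF}. Setting $u=1$, we get
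\begin{equation}\label{A1}
\frac{1}{1-yA(1)}=1+yf,\qquad (1+yf)A(1)=f.
\end{equation}

The code of length one contributes $t$ to $A$. An irreducible code of length $n\geqslant2$ has the form $C=(p_1,n)\,C'$. Here $C'$ is an arbitrary code on the positions $2,\ldots,n$, and $p_1$ is $1$, $n$ or a slot of $C'$. The codes $C$ and $C'$ have the same set $\Up$, and $\Atom(C)$ is obtained from $\Atom(C')$ by adjoining $p_1$ when $p_1<n$. Thus $(C,B)$ is a marked code if and only if $(C',B)$ is one and $p_1\notin B$.

Let $c$ be the first position of the last irreducible factor of $C'$. It is the least $j\geqslant2$ with $q_j=n$, so $1\in\Coatom(C)$ if and only if $p_1<c$. Suppose that $(C',B)$ has $k$ open slots, of which $\ell$ belong to its last factor. There are three cases:
\begin{itemize}
\item[$(c_1)$] $p_1=1$. Then $1$ joins $\Leaf$ and $\Coatom$, and there are $k+1$ open slots.
\item[$(c_2)$] $p_1=n$. Then $1$ joins $\Down$, and there are no slots.
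\item[$(c_3)$] $p_1$ is the $i$th open slot from the right, where $1\leqslant i\leqslant k$. Then $1$ joins $\Down$, it joins $\Coatom$ exactly when $i>\ell$, and $i$ open slots remain.
\end{itemize}
Consequently, the factor $u^k$ in the weight of $(C',B)$ is replaced by
$$tx\bx u^{k+1}+t\by\left(\bx\sum_{i=0}^{k}u^i+(1-\bx)\sum_{i=0}^{\ell}u^i\right).$$
We now sum over $(C',B)$. The first inner sum gives $(uF-f)/(u-1)$. In the second, only the last factor of $C'$ carries the variable $u$, so it gives
$$\frac{1}{1-yA(1)}\cdot\frac{uA-A(1)}{u-1}.$$
Together with~\eqref{A1}, this yields~\eqref{eqA}.
\end{proof}

We split the five quantities $x,\bx,y,\by,1$ into the pair $\bx,y$ and the triple $x,\by,1$. Their elementary symmetric functions are
$$\sigma=\bx+y,\quad \pi=\bx y,\qquad k_1=1+x+\by,\quad k_2=x+\by+x\by,\quad k_3=x\by.$$

\begin{theorem}\label{quadratic}
Let
\begin{equation}\label{defT}
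T=\frac1t-(y+\by+x\bx)-(1-x-\bx)y\by f.
\end{equation}
After the substitution $u=1+\by\xi$, we have $UF^2+MF+\xi-f=0$, where
$$U=\pi\left(1+k_2\xi+k_1k_3\xi^2+k_3^2\xi^3\right),\qquad M=\sigma k_3\xi^2-T\xi+1-\pi f.$$
\end{theorem}

\begin{proof}
Multiplying~\eqref{eqA} by $\xi/t$ gives
$$\frac{\xi A}{t}=\xi-f+\bx(1+\by\xi)(1+x\xi)F+(1-\bx)(1+yf)(1+\by\xi)A.$$
By~\eqref{eqF}, multiplication by $1+y(1+x\by\xi)F$ turns $A$ into $F$. Hence
$$\frac{\xi F}{t}=\xi-f+bF+\bx y(1+\by\xi)(1+x\xi)(1+x\by\xi)F^2,$$
where
\begin{align*}
b&=y(\xi-f)(1+x\by\xi)+\bx(1+\by\xi)(1+x\xi)+(1-\bx)(1+yf)(1+\by\xi)\\
&=\sigma k_3\xi^2+\bigl(y+\by+x\bx+(1-x-\bx)y\by f\bigr)\xi+1-\pi f.
\end{align*}
Thus $b-\xi/t=M$, and the coefficient of $F^2$ expands to $U$.
\end{proof}

\section{A symmetric series in five variables}\label{sec4}

\subsection{Preliminary}

For the moment, let $e_1,\ldots,e_5$ be indeterminates. We define series $H=H(v,w)$ and $h=H(0,w)$ by
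\begin{equation}\label{eqH}
H=e_1+e_5w^2+K+e_5w^3H(H-h)+e_5w^2\,\frac{H-h}{v}+vL,
\end{equation}
where
\begin{equation}\label{KL}
\begin{split}
K&=e_3w+e_4w^2H+e_5w^3H^2,\\
L&=1+e_2w+e_4w^2+e_5w^3(H+h)+wHK.
\end{split}
\end{equation}

\begin{lemma}\label{positive}
Equation~\eqref{eqH} has a unique solution in $\mathbb{Z}[e_1,\ldots,e_5,v][[w]]$. All its coefficients are nonnegative, and $H=e_1+v+O(w)$. Write $h=\sum_{j\geqslant0}h_jw^j$. If $e_i$ is given degree $i$, then $h_j$ is homogeneous of degree $2j+1$.
\end{lemma}

\begin{proof}
On the right of~\eqref{eqH}, every occurrence of $H$ or $h$ is multiplied by a positive power of $w$. So the coefficients of $w^0,w^1,\ldots$ are determined one after another. Passing from $H$ to $H-h$ only deletes the terms free of $v$, so nonnegativity follows by induction. For the last claim, give $v$ degree $1$ and $w$ degree $-2$. By the same induction, every term of $H$ has degree $1$.
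\end{proof}

The first values are
$$h_0=e_1,\qquad h_1=e_3,\qquad h_2=e_1e_4+2e_5,\qquad h_3=e_3e_4+e_1^2e_5+e_2e_5.$$
From now on, $e_i$ denotes the $i$th elementary symmetric function of $x,\bx,y,\by,1$. In the notation of Section~\ref{sec3},
\begin{equation}\label{ei}
\begin{gathered}
e_1=\sigma+k_1,\qquad e_2=\pi+\sigma k_1+k_2,\qquad e_3=\pi k_1+\sigma k_2+k_3,\\
e_4=\pi k_2+\sigma k_3,\qquad e_5=\pi k_3.
\end{gathered}
\end{equation}
The {\it degree} of a vertex in a plane tree is its number of children. Our main result reads as follows.

\begin{theorem}\label{main}
Let $\phi_0=1$ and
\begin{gather*}
\phi_1=x\bx+y+\by,\qquad \phi_2=y\by+x\bx(y+\by+y\by),\\
\phi_j=x\bx y\by\,h_{j-3}\quad\text{for $j\geqslant3$}.
\end{gather*}
Then $f=t\sum_{j\geqslant0}\phi_jf^j$. Equivalently, for $n\geqslant1$,
\begin{equation}\label{trees}
D_n(x,\bx,y,\by)=\sum_{\tau}\prod_{\nu\in\tau}\phi_{\deg\nu},
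\end{equation}
where $\tau$ ranges over the rooted plane trees with $n$ vertices.
\end{theorem}

Note that for $j\geqslant3$, the weight $\phi_j$ is symmetric in all four variables.

\begin{example}
When all four variables equal $1$, the weights $\phi_0,\ldots,\phi_6$ are $1,3,4,5,10,27,85$. Then~\eqref{trees} gives $1,3,13,68,399,2530,16965$ for $n\leqslant7$, in agreement with~\eqref{count}. For $n=4$, formula~\eqref{trees} reads $D_4=\phi_1^3+3\phi_1\phi_2+\phi_3$. Hence $D_4(1,1,y,y)=1+12y+33y^2+22y^3$, in agreement with~\eqref{BCP}.
\end{example}

\subsection{Proof of Theorem~\ref{main}}

We apply the quadratic method of Brown~\cite{Brown65}, see also~\cite{BJ06}, to Theorem~\ref{quadratic} and to~\eqref{eqH}. Both lead to the same cubic polynomial. The search for a symmetry in five variables was guided by the Weyl group symmetry of biquadratic curves, which is familiar from the theory of discrete Painlev\'e equations~\cite{Sakai01}. That theory is not used below.

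Since $f=t+O(t^2)$, we have $\KK[[t]]=\KK[[f]]$. We shall twice use the following fact, which follows by iteration: a series $G(v)=v+O(t)$ in $\KK[v][[t]]$ has a zero in $t\KK[[t]]$.

For indeterminates $X$ and $Z$, put
\begin{equation}\label{JKL}
\begin{aligned}
J&=X-e_1-e_5f^2, & K&=e_3f+e_4f^2X+e_5f^3X^2,\\
\Delta&=e_5f^2X-Z, & L&=1+e_2f+e_4f^2+e_5f^3X+fZ+fXK,
\end{aligned}
\end{equation}
and define
$$R(X,Z)=(J-K-fX\Delta)^2-4\Delta L.$$
The coefficient of $X^4$ cancels, so $R$ is a cubic in $X$. When $w=f$, $X=H$ and $Z=e_5f^2h$, the polynomials $K$ and $L$ are those of~\eqref{KL}.

\begin{lemma}\label{first}
For $Z_1=e_5f^2h(f)$, the cubic $R(X,Z_1)$ has a multiple root.
\end{lemma}

\begin{proof}
Take $X=H(v,f)$ and $Z=Z_1$, and let $\delta=(H-h)/v$. Then $\Delta=e_5f^2v\delta$, and~\eqref{eqH} says that $J-K-fX\Delta=vL+e_5f^2\delta$. Therefore
$$R(H,Z_1)=\left(vL-e_5f^2\delta\right)^2.$$
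The series being squared is $v+O(f)$, so it has a zero $v_0$. At $v=v_0$, both $R(H,Z_1)$ and its derivative in $v$ vanish. Since $\partial H/\partial v=1+O(f)$, the series $H(v_0,f)$ is a multiple root.
\end{proof}

We next pass from a quartic to its resolvent cubic, in the classical way.

\begin{lemma}\label{pencil}
Over a field of characteristic zero, let $\mathbf z=(k\xi^2,\xi,1)^{\mathsf T}$ with $k\neq0$. Let $S_0$ and $S_1\neq0$ be symmetric $3\times3$ matrices such that $\mathbf z^{\mathsf T}S_1\mathbf z=0$ identically in $\xi$. If $\mathbf z^{\mathsf T}S_0\mathbf z$ has a multiple root $\xi_0$ in the field, then $\det(S_0+\eta S_1)$ is divisible by the square of a nonconstant linear polynomial in $\eta$.
\end{lemma}

\begin{proof}
After a congruence, we may assume that $\mathbf z=((\xi-\xi_0)^2,\xi-\xi_0,1)^{\mathsf T}$. Then the entries $(3,3)$ and $(2,3)$ vanish in both matrices. The entry $(1,3)$ of $S_1$ is nonzero, for otherwise $S_1=0$. So the last row of $S_0+\eta S_1$ is $(\lambda,0,0)$, with $\lambda$ linear and nonconstant in $\eta$. By symmetry, the determinant is divisible by $\lambda^2$.
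\end{proof}

\begin{lemma}\label{second}
For $Z_2=T-1/f-e_4f$, with $T$ given by~\eqref{defT}, the cubic $R(X,Z_2)$ has a multiple root.
\end{lemma}

\begin{proof}
By Theorem~\ref{quadratic}, the quartic $Q(\xi)=M^2-4(\xi-f)U$ equals $(2UF+M)^2$. Since $-t(2UF+M)=\xi+O(t)$, this quartic has a multiple root in $\KK((t))$.

Put $\alpha=k_1-fk_3$, $\beta=k_2-fk_1k_3$, $\gamma=1-fk_2$ and $\mu=1-\pi f$. With $\beta'=\beta+k_3\eta$, let
$$\mathbf z=\begin{pmatrix}k_3\xi^2\\ \xi\\ 1\end{pmatrix},\qquad
\mathbf m=\begin{pmatrix}\sigma\\ -T\\ \mu\end{pmatrix},\qquad
P=\begin{pmatrix}2&\alpha&-\eta\\ \alpha&2\beta'&\gamma\\ -\eta&\gamma&-2f\end{pmatrix}.$$
Then $\mathbf m^{\mathsf T}\mathbf z=M$ and $\pi\,\mathbf z^{\mathsf T}P\mathbf z=2(\xi-f)U$. So the matrix $S=\mathbf m\mathbf m^{\mathsf T}-2\pi P$ satisfies $\mathbf z^{\mathsf T}S\mathbf z=Q$ for every $\eta$. By the formula for a rank one perturbation, $\det S=-4\pi^2\rho(\eta)$, where
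$$\rho(\eta)=2\pi\det P-\mathbf m^{\mathsf T}\adj(P)\,\mathbf m.$$
Lemma~\ref{pencil} shows that $\rho$ has a multiple root. It remains to check that $\rho(fX)=R(X,Z_2)$.

We have
$$\adj(P)=\begin{pmatrix}-4f\beta'-\gamma^2&2f\alpha-\gamma\eta&\alpha\gamma+2\beta'\eta\\
2f\alpha-\gamma\eta&-\eta^2-4f&-2\gamma-\alpha\eta\\
\alpha\gamma+2\beta'\eta&-2\gamma-\alpha\eta&4\beta'-\alpha^2\end{pmatrix}$$
and $\det P=-2\beta'(\eta^2+4f)-2(\gamma^2+\alpha\gamma\eta-f\alpha^2)$. It follows that
\begin{equation}\label{rho}
\rho(\eta)=(T\eta-E_1)^2+4T(fT-E_0)-4N,
\end{equation}
where
\begin{gather*}
E_1=\sigma\gamma+\mu\alpha,\qquad E_0=\mu\gamma-f\sigma\alpha,\qquad \theta=(1+\pi f)^2-f\sigma^2,\\
N=\sigma\mu\alpha\gamma+\pi(\gamma^2+\alpha\gamma\eta-f\alpha^2)+(\beta+k_3\eta)(\theta+\sigma\mu\eta+\pi\eta^2).
\end{gather*}
Here comes the change of variables. Comparing powers of $f$ and using~\eqref{ei}, we find that
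$$E_1=e_1-e_3f+e_5f^2,\qquad E_0=1-e_2f+e_4f^2,$$
and that the coefficients of $\eta^3,\eta^2,\eta^1,\eta^0$ in $N$ are
\begin{align*}
\pi k_3&=e_5,\\
\pi\beta+\sigma\mu k_3&=e_4-e_1e_5f,\\
\pi\alpha\gamma+\sigma\mu\beta+k_3\theta&=e_3+(e_5-e_1e_4)f+e_2e_5f^2,\\
\sigma\mu\alpha\gamma+\pi(\gamma^2-f\alpha^2)+\beta\theta&=e_2-e_1e_3f+e_2e_4f^2-e_3e_5f^3.
\end{align*}
So the splitting into a pair and a triple has disappeared.

Now put $\eta=fX$ and $T=1/f+e_4f+Z$. In the notation of~\eqref{JKL},
\begin{align*}
T\eta-E_1&=J+K-fX\Delta,\\
T(fT-E_0)&=Z(1+e_2f+e_4f^2+fZ)+e_2(1+e_4f^2),\\
N&=JK+e_5f^2X(1+e_2f+e_4f^2+e_5f^3X)+e_2(1+e_4f^2).
\end{align*}
The last two lines give $T(fT-E_0)-N=-JK-\Delta(L-fXK)$. Substituting into~\eqref{rho}, we obtain
$$\rho(fX)=(J-fX\Delta+K)^2-4K(J-fX\Delta)-4\Delta L=R(X,Z).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $R=c_3X^3+c_2X^2+c_1X+c_0$. Its discriminant
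$$d(Z,f)=c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3+18c_0c_1c_2c_3-27c_0^2c_3^2$$
is a polynomial in $Z$ and $f$ over $\KK$. At $f=0$ we have $R=(X-e_1)^2+4Z$, so $d(Z,0)=-16Z$.

Both $Z_1$ and $Z_2$ lie in $\KK[[f]]$, the latter because $1/t-1/f$ does. By Lemmas~\ref{first} and~\ref{second},
$$0=d(Z_1,f)-d(Z_2,f)=(Z_1-Z_2)\bigl(-16+O(f)\bigr).$$
Hence $Z_1=Z_2$. In view of~\eqref{defT}, this means that
$$\frac1t=\frac1f+(y+\by+x\bx)+\bigl((1-x-\bx)y\by+e_4\bigr)f+e_5f^2h(f).$$
Since $e_5=x\bx y\by$ and $e_4=x\bx y\by+x\bx(y+\by)+y\by(x+\bx)$, the right side equals $\sum_{j\geqslant0}\phi_jf^{j-1}$. This is the asserted equation. Formula~\eqref{trees} follows by decomposing a plane tree at its root.
\end{proof}

\section{The $e$-positivity of the enumerators by $(\atom,\coatom,\up,\down)$}\label{sec5}

The next result contains Conjecture~\ref{conj}.

\begin{theorem}\label{double}
For $n\geqslant1$, there are nonnegative integers $\gamma_{n,i,j,k,\ell}$ such that
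$$D_n(x,\bx,y,\by)=\sum_{i,j,k,\ell}\gamma_{n,i,j,k,\ell}\,(x+\bx)^i(x\bx)^j(y+\by)^k(y\by)^{\ell}.$$
In particular, Conjecture~\ref{conj} is true.
\end{theorem}

\begin{proof}
Let $a_1=x+\bx$, $a_2=x\bx$, $b_1=y+\by$ and $b_2=y\by$. Then
$$1+\sum_{i=1}^5e_iw^i=(1+w)(1+a_1w+a_2w^2)(1+b_1w+b_2w^2),$$
so each $e_i$ lies in $\mathbb{N}[a_1,a_2,b_1,b_2]$. By Lemma~\ref{positive}, the same holds for $\phi_j=a_2b_2h_{j-3}$ when $j\geqslant3$. It also holds for $\phi_1=a_2+b_1$ and $\phi_2=b_2+a_2b_1+a_2b_2$. Now apply~\eqref{trees}.
\end{proof}

\begin{corollary}
Fix $n$, the values of $\atom$ and $\coatom$, and the sum $\up+\down$. On the corresponding intervals, the distribution of $\up$ is symmetric and unimodal. The same is true with the pairs $(\atom,\coatom)$ and $(\up,\down)$ interchanged.
\end{corollary}

\begin{proof}
The polynomials $(y+\by)^k(y\by)^\ell$ with $k+2\ell$ fixed have symmetric and unimodal coefficients with a common center. The same applies to $x$ and $\bx$.
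\end{proof}

We also obtain an analogue for Tamari intervals of the Chen-Fu expansion~\cite{CF22}. It implies the trivariate symmetry of~\cite{Chapoton18}.

\begin{theorem}
For $n\geqslant1$, the polynomial $D_n(x,1,y,\by)$ is symmetric and $e$-positive in $x,y$ and $\by$.
\end{theorem}

\begin{proof}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of $x,y,\by$. When $\bx=1$, we have
$$1+\sum_{i=1}^5e_iw^i=(1+w)^2(1+\epsilon_1w+\epsilon_2w^2+\epsilon_3w^3).$$
Moreover, $\phi_1=\epsilon_1$, $\phi_2=\epsilon_2+\epsilon_3$, and $\phi_j=\epsilon_3h_{j-3}$ for $j\geqslant3$. The result follows from Lemma~\ref{positive} and~\eqref{trees}.
\end{proof}

For example,
\begin{align*}
D_2(x,1,y,\by)&=\epsilon_1,\\
D_3(x,1,y,\by)&=\epsilon_1^2+\epsilon_2+\epsilon_3,\\
D_4(x,1,y,\by)&=\epsilon_1^3+3\epsilon_1\epsilon_2+4\epsilon_1\epsilon_3+2\epsilon_3.
\end{align*}
Finally, Theorem~\ref{main} describes the intervals of maximal total degree.

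\begin{corollary}
Every interval of $\Tam_n$ satisfies
$$\atom+\coatom+\up+\down\leqslant2n-2.$$
The number of intervals attaining equality is the Motzkin number that counts plane trees on $n$ vertices with all degrees at most two.
\end{corollary}

\begin{proof}
The terms of highest degree in $\phi_1$ and $\phi_2$ are $x\bx$ and $x\bx y\by$. For $j\geqslant3$, Lemma~\ref{positive} shows that $\phi_j$ has degree at most $2j-1$. Since the vertex degrees of a tree in~\eqref{trees} add up to $n-1$, both claims follow.
\end{proof}

The proof of Theorem~\ref{double} is not bijective. It would be desirable to realize the two symmetries by commuting involutions on TI-codes.

\end{document}
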